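\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\emb}{\trianglelefteq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Aut}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mU}{\mathtt{U}}
\newcommand{\mV}{\mathtt{V}}
\newcommand{\mS}{\mathtt{S}}
\newcommand{\dead}{\mathsf{idle}}
\newcommand{\hit}{\mathsf{hit}}
\newcommand{\reset}{\mathsf{reset}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\bin}{\mathsf{bin}}
\newcommand{\Org}{\mathit{Org}}
\newcommand{\Row}{\mathit{Row}}
\newcommand{\Col}{\mathit{Col}}
\newcommand{\Cell}{\mathit{Cell}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[theorem]{Property}
\newtheorem{problem}[theorem]{Problem}

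\begin{document}

\title{\bf Undecidability of recognizing ordered languages\\ and of merging ordered automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sorting the states of an automaton so that equally labeled transitions do not cross is the principle behind Wheeler graphs and their indexes. In 1974 Shyr and Thierrin called a deterministic automaton {\em ordered} if its states can be sorted in this way, and they called a regular language ordered if some ordered automaton accepts it. In the first part of the paper we prove that it is undecidable whether the language of a given DFA is ordered, even over a binary alphabet. As a consequence, no computable function of the size of the minimum DFA bounds the size of the smallest ordered one. The proof is based on the interleaving vectors used for merging Wheeler graphs: we use them to represent monotone maps, and we use the transitions to impose equations on these maps. In the second part of the paper we show that the problem remains undecidable when the language is given as the union of the languages of two ordered automata. Both problems are decidable for Wheeler automata.
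\end{abstract}

\section{Introduction}

An automaton is easier to store and to search when its transitions respect a total order of the states. This observation underlies the theory of {\em Wheeler graphs}~\cite{GMS17}, which covers many indexes derived from the Burrows--Wheeler transform. A Wheeler order satisfies two main conditions: edges with the same label do not cross, and edges with smaller labels enter smaller nodes.

The first condition alone is much older. Shyr and Thierrin~\cite{ST74} introduced {\em ordered automata} in 1974 and showed that their languages, the {\em ordered languages}, are star-free. Ordered languages are a standard member of the hierarchy of subregular families~\cite{HT15}. Under the name of {\em monotonic} automata, the same machines are studied in connection with synchronization~\cite{AV04}.

In the first part of the paper we consider the membership problem for this family: given a DFA, is its language ordered? The closest questions have been answered. It is NP-complete to decide whether the states of a {\em given} DFA can be ordered~\cite{Szy15}, and one can decide in polynomial time whether the language of a DFA is Wheeler~\cite{ADPP21,BCK23}. Neither result settles our problem. An ordered automaton may need many copies of each state of the minimum DFA, and without the second Wheeler condition nothing tells us how these copies should be interleaved.

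Interleavings are at the center of the work of Egidi, Louza and Manzini~\cite{ELM22} on the merging of de Bruijn graphs and Wheeler graphs. Following Holt and McMillan~\cite{HM14}, they describe the merge of two sorted sets of nodes by a bitvector. They observe that equally labeled edges carry the interleaving of their sources over to their destinations. For two given Wheeler graphs the resulting constraints form a 2-SAT instance, so a compatible order can be found in polynomial time.

We apply the same idea to sorted sets whose sizes are not given. An interleaving of two such sets is a monotone map between them. By carrying interleavings from one group of states to another, the transitions of an automaton can force one of these maps to be the composition of two others. This is enough to simulate a Turing machine, and we conclude that membership in the family of ordered languages is undecidable. The result holds over a binary alphabet, and both for complete and for partial automata. It follows that the cost, in states, of making a DFA ordered has no computable bound.

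In the second part of the paper we turn to merging. We show that no algorithm, given two ordered automata, decides whether the union of their languages is accepted by an ordered automaton. For Wheeler automata the corresponding problem is considered in~\cite{ELM22}, and it is decidable by~\cite{ADPP21}.

We know of no earlier decision procedure or undecidability proof for ordered languages. Our results concern a single ordered automaton. They do not settle the related question of Pin on Boolean combinations of ordered languages, which we recall in Section~\ref{ss:comparison}.

\section{Background and notation}\label{s:notation}

A {\em chain} is a non-empty finite totally ordered set. A map between chains is {\em monotone} if it is non-decreasing. We write $gf$ for the composition in which $f$ is applied first. Maps between alphabets are applied to strings symbol by symbol. We set $\N=\{0,1,2,\ldots\}$.

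\subsection{Ordered automata}

A DFA $\Aut=(Q,\Gamma,\delta,s,F)$ is assumed to be complete. When $\delta$ may be undefined we speak of a {\em partial} DFA.

\begin{definition}\label{def:ord}
A DFA, or a partial DFA, is {\em ordered} if there is a total order on $Q$ such that, for every $a\in\Gamma$,
\begin{equation}\label{eq:ord}
q<q' \;\Longrightarrow\; \delta(q,a)\le\delta(q',a)
\end{equation}
whenever both sides are defined. A language is {\em ordered} if it is accepted by an ordered (complete) DFA.
\end{definition}

A Wheeler DFA is a partial ordered DFA in which, in addition, $s$ is the smallest state and has no incoming edges, and $a<a'$ implies $\delta(q,a)<\delta(q',a')$.

As an example, consider the language $\{ab\}$. Its minimum DFA consists of a path $q_0\to q_1\to q_2$ and a sink $d$. Since $a$ sends every state except $q_0$ to $d$, condition~\eqref{eq:ord} forces $q_0$ to be an end of the order. Because of $b$, the state $q_1$ must be the other end, say $q_0<d<q_1$. But then $\delta(q_0,a)>\delta(q_1,a)$, so the minimum DFA is not ordered. The language is ordered nevertheless, as one sees using two copies of the sink and the order $d'<q_0<q_1<q_2<d''$.

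\subsection{Embeddings of strings}

Let $Z,Z'$ be non-empty strings. An {\em embedding} of $Z$ in $Z'$ is a monotone map $\varphi$ from the positions of $Z$ to those of $Z'$ such that $Z'[\varphi(p)]=Z[p]$ for all $p$. Note that $\varphi$ need not be injective. We write $Z\emb Z'$ if an embedding exists. A {\em run} is a maximal interval of positions holding the same symbol. We write $Z\approx Z'$ if the two strings become equal when each run is replaced by a single symbol.

The relation $\emb$ is transitive, and it holds if $Z\approx Z'$ or if $Z$ is a subsequence of $Z'$. Moreover, an embedding of $Z$ in $Z'$ is also an embedding of $\eta(Z)$ in $\eta(Z')$, for any map $\eta$ on the symbols.

\begin{lemma}\label{l:rigid}
If $Z\emb Z'$ and $Z'\emb Z$, then $Z\approx Z'$, and every embedding of $Z$ in $Z'$ maps the $i$-th run of $Z$ into the $i$-th run of $Z'$.
\end{lemma}

\begin{proof}
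Let $Z$ have $r$ runs and $Z'$ have $r'$ runs. Let $\nu(p)$ and $\nu'(p)$ be the index of the run containing position $p$ in $Z$ and in $Z'$ respectively. For an embedding $\varphi$, the value $\nu'(\varphi(p))$ is non-decreasing in $p$, and it increases whenever $\nu(p)$ does. Hence
\[
\nu'(\varphi(p))\ge\nu(p)\qquad\mbox{and}\qquad r'-\nu'(\varphi(p))\ge r-\nu(p).
\]
This gives $r\le r'$, so $r=r'$ by symmetry. The two inequalities then give $\nu'(\varphi(p))=\nu(p)$.
\end{proof}

\subsection{Grid programs}

Our reduction starts from the following standard form of the halting problem. Let $\epsilon_1=(1,0)$ and $\epsilon_2=(0,1)$.

\begin{definition}
A {\em grid program} consists of finitely many unary predicates on $\N^2$ and finitely many rules of the following kinds, where $p$ ranges over $\N^2$:
\[
\mbox{{\em fact}: } P(0,0),\qquad
\mbox{{\em shift}: } P(p)\Rightarrow R(p+\epsilon_i),\qquad
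\mbox{{\em conjunction}: } P(p)\wedge Q(p)\Rightarrow R(p).
\]
The predicate $P$ is {\em true} at $p$ if $P(p)$ can be derived from the rules.
\end{definition}

\begin{lemma}\label{l:grid}
From a deterministic Turing machine $\M$ we can compute a grid program with a predicate $C$ such that $\M$ halts on the blank tape if and only if $C$ is not true at some point $(m,m)$. The predicate $C$ occurs only in the conclusion of conjunction rules.
\end{lemma}

\begin{proof}
Using fresh predicates for shifted copies and for partial conjunctions, we can express any rule $R(p)\Leftarrow P_1(p-a_1)\wedge\cdots\wedge P_r(p-a_r)$ with $a_1,\ldots,a_r\in\N^2$. Such a rule applies when all the points $p-a_i$ are in $\N^2$.

Let the tape be two-way infinite, with blank $\square$, and let $\M$ start on cell~$0$ in state $q_0$. The content of a cell is a tape symbol, paired with the state if the head is on that cell. Let $\psi(a,b,c)$ be the next content of a cell which holds $b$ and whose neighbors hold $a$ and $c$. We leave $\psi$ undefined if one of $a,b,c$ contains the halting state. The point $(t,j)$ will represent cell $j-t-2$ at time $t$, so the points $(t,0)$ and $(t,1)$ represent blank cells. The program consists of the fact $\Org(0,0)$ and of the rules
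\begin{gather*}
\Col(p)\Leftarrow\Org(p),\qquad \Col(p)\Leftarrow\Col(p-(1,0)),\\
\Row(p)\Leftarrow\Org(p-(0,3)),\qquad \Row(p)\Leftarrow\Row(p-(0,1)),\\
\Cell_\square(p)\Leftarrow\Col(p),\qquad \Cell_\square(p)\Leftarrow\Col(p-(0,1)),\qquad \Cell_\square(p)\Leftarrow\Row(p),\\
\Cell_{(q_0,\square)}(p)\Leftarrow\Org(p-(0,2)),\qquad C(p)\Leftarrow\Cell_a(p)\wedge\Cell_a(p),\\
\Cell_{\psi(a,b,c)}(p)\Leftarrow\Cell_a(p-(1,2))\wedge\Cell_b(p-(1,1))\wedge\Cell_c(p-(1,0)).
\end{gather*}
By induction on $t$, if $\M$ has not halted before time $t$ then exactly one $\Cell_a$ is true at $(t,j)$, and $a$ is the content of the cell that $(t,j)$ represents. Hence, if $\M$ never halts, $C$ is true everywhere.

Suppose instead that the halting state appears at $(t_0,j_0)$. Then $j_0\ge2$, and for $t\ge1$, $j\ge2$ only the last rule can derive $\Cell_a(t,j)$. By induction on $r\ge1$, no $\Cell_a$ is true at $(t_0+r,j)$ for $j_0\le j\le j_0+2r$. For large $r$ this range contains $j=t_0+r$.
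\end{proof}

\section{Recognizing ordered languages}\label{s:main}

In this section we study the following problem.

\begin{problem}\label{p:rec}
Given a DFA, determine whether its language is ordered.
\end{problem}

The reduction has three phases. We 1) turn a grid program into a system of equations between monotone maps, 2) represent these maps by interleavings subject to embedding constraints, and 3) build a DFA whose language is ordered exactly when the constraints can be satisfied.

\subsection{Phase 1: From grid programs to monotone maps}\label{ss:phase1}

\begin{definition}\label{def:mapsys}
A {\em map system} consists of:
\begin{enumerate}
\item a finite set of {\em sorts}, two of which are called $O$ and $T$;
\item a finite set of {\em arrows} $f:X\to Y$ between sorts, with $Y\ne O$, including two arrows $u,v:O\to T$;
\item a finite set of {\em triangles} $h=gf$, where $f:X\to Y$, $g:Y\to X'$ and $h:X\to X'$ are arrows.
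\end{enumerate}
An {\em interpretation} assigns a chain to each sort and a monotone map to each arrow, in such a way that $O$ has a single element and $u\ne v$. It is a {\em model} if every triangle holds.
\end{definition}

We identify an arrow leaving $O$ with its unique value. We also allow equations between longer compositions, as abbreviations. Such an equation is replaced by triangles by giving a fresh name to each partial composition and a common name to its two sides. If one side is a single arrow, that arrow serves as the common name.

Given a grid program as in Lemma~\ref{l:grid}, we build a map system with sorts $O$, $T$ (time), $G$ (grid), and $X_P$ for each predicate $P$. It has arrows
\[
o,u,v:O\to T,\quad \sigma,\rho:T\to T,\quad \iota:T\to G,\quad e_1,e_2:G\to G,\quad \ell_P,r_P:G\to X_P,\quad k:X_C\to T.
\]
A predicate $P$ is represented by the equality of $\ell_P$ and $r_P$. This folklore device lets us obtain conjunction from the transitivity of equality. The general equations are
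\begin{gather}
e_1e_2=e_2e_1,\qquad \iota\sigma=e_1e_2\iota,\qquad u=\sigma o,\qquad v=\sigma u,\label{eq:base}\\
k\,\ell_C\,\iota=\sigma,\qquad k\,r_C\,\iota=\rho\sigma\sigma.\label{eq:cont}
\end{gather}
In addition, each rule contributes the following equations, where $g:X_P\to X_R$ and $g':X_Q\to X_R$ are new arrows private to the rule:
\begin{align}
P(0,0):&\qquad \ell_P\,\iota\, o=r_P\,\iota\, o;\label{eq:fact}\\
P(p)\Rightarrow R(p+\epsilon_i):&\qquad g\,\ell_P=\ell_R\,e_i,\quad g\,r_P=r_R\,e_i;\label{eq:shift}\\
P(p)\wedge Q(p)\Rightarrow R(p):&\qquad g\,\ell_P=\ell_R,\quad g\,r_P=g'\ell_Q,\quad g'r_Q=r_R.\label{eq:and}
\end{align}
Informally, \eqref{eq:cont} says that $\rho$ undoes $\sigma$ as long as $C$ holds on the diagonal. In a finite chain this cannot go on forever.

\begin{lemma}\label{l:nomodel}
If $C$ is true at every point $(m,m)$, the map system has no model.
\end{lemma}

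\begin{proof}
Suppose there is a model. Let $t_i=\sigma^i(o)$ and $\gamma(i,j)=e_1^ie_2^j\iota(o)$. By~\eqref{eq:base} we have $\gamma(p+\epsilon_i)=e_i\gamma(p)$ and $\gamma(i,i)=\iota(t_i)$. Say that $P$ {\em holds} at $p$ if $\ell_P\gamma(p)=r_P\gamma(p)$.

By~\eqref{eq:fact} all the facts hold. If the premise of a shift rule holds at $p$, then~\eqref{eq:shift} gives
\[
\ell_R\gamma(p+\epsilon_i)=g\ell_P\gamma(p)=gr_P\gamma(p)=r_R\gamma(p+\epsilon_i).
\]
If both premises of a conjunction rule hold at $p$, then by~\eqref{eq:and} the maps $\ell_R$, $g\ell_P$, $gr_P$, $g'\ell_Q$, $g'r_Q$, $r_R$ all agree at $\gamma(p)$. Hence each predicate holds wherever it is true. In particular $C$ holds at every $(i,i)$, and~\eqref{eq:cont} gives
\[
t_{i+1}=\rho(t_{i+2})\qquad\mbox{for all } i\ge0 .
\]
Since $\sigma$ is monotone, the sequence $t_i$ is non-decreasing or non-increasing. So there is a smallest $i\ge1$ with $t_i=t_{i+1}$. If $i\ge2$ then $t_{i-1}=\rho(t_i)=\rho(t_{i+1})=t_i$, against the choice of $i$. Therefore $u=t_1=t_2=v$, a contradiction.
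\end{proof}

\begin{lemma}\label{l:model}
If $C$ is not true at $(m,m)$, the map system has a model.
\end{lemma}

\begin{proof}
Let $T=\{0<1<\cdots<m+1<\infty\}$ and $o=0$. Set $\sigma(t)=t+1$ for $t\le m$, and $\sigma(m+1)=\sigma(\infty)=\infty$. Set $\rho(t)=\max(t-1,0)$ for finite $t$, and $\rho(\infty)=\infty$. With $u=\sigma(o)$ and $v=\sigma(u)$ we have $u<v$.

Let $G$ consist of the points $(i,j)\in\N^2$ with $i+j\le2m+2$, sorted by $i+j$ and then by $j$, followed by a largest element $\infty$. Set $e_i(p)=p+\epsilon_i$ if this point belongs to $G$, and $e_i(p)=\infty$ otherwise. Set $\iota(t)=(t,t)$ for finite $t$, and $\iota(\infty)=\infty$. These maps are monotone and satisfy~\eqref{eq:base}. Moreover,
\begin{equation}\label{eq:strict}
p<p'\;\Longrightarrow\; e_i(p)<e_i(p')\ \mbox{ or }\ e_i(p)=e_i(p')=\infty .
\end{equation}

We declare every predicate true at $\infty$. Let $X_P$ be obtained from $G\times\{0,1\}$, in lexicographic order, by identifying $(p,0)$ with $(p,1)$ whenever $P$ is true at $p$. We write $[p,b]$ for the class of $(p,b)$, and we set $\ell_P(p)=[p,0]$ and $r_P(p)=[p,1]$. Then~\eqref{eq:fact} holds.

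For a shift rule we set $g[p,b]=[e_i(p),b]$. This is well defined, because if $P$ is true at $p$ then $R$ is true at $e_i(p)$. It is monotone by~\eqref{eq:strict}, since $[\infty,0]=[\infty,1]$. Clearly~\eqref{eq:shift} holds.

For a conjunction rule, let $\mu(p)=0$ if $P$ is true at $p$ and $\mu(p)=1$ otherwise. We set
\[
g[p,0]=[p,0],\qquad g[p,1]=[p,\mu(p)],\qquad g'[p,0]=[p,\mu(p)],\qquad g'[p,1]=[p,1].
\]
The map $g$ is well defined by the choice of $\mu$. If $Q$ is true at $p$, then either $\mu(p)=1$ or $R$ is true at $p$, so $g'$ is well defined too. Both maps are monotone, and~\eqref{eq:and} holds.

Finally, \eqref{eq:cont} prescribes the values $k[\iota(t),0]=\sigma(t)$ and $k[\iota(t),1]=\rho\sigma\sigma(t)$. For $t<m$ both values are $t+1$, and for $t>m$ both are $\infty$. For $t=m$ they are $m+1$ and $\infty$, and the two arguments are distinct because $C$ is not true at $(m,m)$. So the prescribed values are consistent and non-decreasing. We extend $k$ to $X_C$ by giving each element the value of the last prescribed element that does not exceed it.
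\end{proof}

\subsection{Phase 2: Representing maps by interleavings}\label{ss:phase2}

\begin{definition}
An {\em embedding system} consists of finitely many {\em blocks} $\beta$, each with a non-empty finite alphabet $\Sigma_\beta$, and of finitely many {\em constraints} $\beta\xrightarrow{\eta}\beta'$, where $\eta:\Sigma_\beta\to\Sigma_{\beta'}$. A {\em solution} assigns to each block a string $Z_\beta$ over $\Sigma_\beta$, in which every symbol of $\Sigma_\beta$ occurs, so that $\eta(Z_\beta)\emb Z_{\beta'}$ for every constraint.
\end{definition}

Before giving the construction we describe the strings we have in mind. A chain $X$, a monotone map $f:X\to Y$, and a triangle $\tau$ of the form $h=gf$ with $g:Y\to X'$ are represented by
\begin{align}
Z_X&=0\,(1\,0)^{|X|},\label{eq:ZX}\\
Z_f&=0\prod_{y\in Y}\Big(1\,(2\,1)^{|f^{-1}(y)|}\,0\Big),\label{eq:Zf}\\
Z_\tau&=0\prod_{x'\in X'}\Big(1\prod_{y\in g^{-1}(x')}\big(2\,(3\,2)^{|f^{-1}(y)|}\,1\big)\;0\Big),\label{eq:Zt}
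\end{align}
where the products are concatenations in increasing order. For example, the map $1\mapsto1$, $2\mapsto1$, $3\mapsto3$ on a chain of three elements is represented by
\[
Z_f=0\;\,121210\;\,10\;\,1210 .
\]
If we drop the 1's and the first 0 we get $220020$. This is a merging vector as in~\cite{ELM22,HM14}: it interleaves $X$ (the 2's) with $Y$ (the 0's), placing each $x$ in the gap just before $f(x)$. In the same way $Z_\tau$ merges three chains. The extra symbols allow us to extract any of the merged chains by a symbol-to-symbol map.

\medbreak\noindent\textbf{Blocks and views.}
Given a map system, we introduce the following blocks. Each block $\beta$ comes with some {\em views}, which are maps $\pi:\Sigma_\beta\to\{0,1\}$. Each view has a sort and a {\em lift} $\hat\pi:\{0,1\}\to\Sigma_\beta$ such that $\pi\hat\pi$ is the identity. Let $\theta_j$ denote the view with $\theta_j(c)=1$ iff $c\ge j$, whose lift is $\hat\theta_j(0)=j-1$, $\hat\theta_j(1)=j$.
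\begin{enumerate}
\item Each sort $X$ is a block with alphabet $\{0,1\}$. Its only view is the identity $\theta_1$, of sort $X$.
\item Each arrow $f:X\to Y$ is a block with alphabet $\{0,1,2\}$ and views $\theta_2,\theta_1$, of sorts $X,Y$.
\item Each triangle $h=gf$, with $f:X\to Y$ and $g:Y\to X'$, is a block with alphabet $\{0,1,2,3\}$ and views $\theta_3,\theta_2,\theta_1$, of sorts $X,Y,X'$.
\item One more block $\star$, with alphabet $\{0,1,\mU,\mS,\mV\}$, will enforce $u\ne v$. For each $c\in\{\mU,\mS,\mV\}$ it has a view $\chi_c$ of sort $O$, equal to 1 only on $c$, with $\hat\chi_c(0)=0$ and $\hat\chi_c(1)=c$. It also has a view $\theta$ of sort $T$, equal to 1 exactly on $1,\mU,\mV$, with $\hat\theta(0)=0$ and $\hat\theta(1)=1$.
\end{enumerate}

\noindent\textbf{Constraints.}
The constraints are the following.
\begin{itemize}
\item[(C1)] For each view $\pi$ of a block $\beta$, of sort $X$: the constraints $\beta\xrightarrow{\pi}X$ and $X\xrightarrow{\hat\pi}\beta$.
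\item[(C2)] For each triangle $\tau$ of the form $h=gf$: constraints from $\tau$ to $f$, to $g$ and to $h$. They send $(0,1,2,3)$ to $(0,0,1,2)$, to $(0,1,2,2)$ and to $(0,1,1,2)$ respectively.
\item[(C3)] Constraints from $\star$ to $u$ and to $v$. They send $(0,1,\mU,\mS,\mV)$ to $(0,1,2,0,1)$ and to $(0,1,1,0,2)$ respectively.
\item[(C4)] A constraint from $\star$ to $\star$, which sends $(0,1,\mU,\mS,\mV)$ to $(0,0,\mS,\mV,0)$.
\end{itemize}

Consider any solution, not necessarily of the form~\eqref{eq:ZX}--\eqref{eq:Zt}. For a view $\pi$ of $\beta$, we call {\em $\pi$-zones} the runs of 1's in $\pi(Z_\beta)$. If $\pi$ has sort $X$, then (C1) gives
\[
\pi(Z_\beta)\emb Z_X=\pi\hat\pi(Z_X)\emb\pi(Z_\beta),
\]
so $\pi(Z_\beta)\approx Z_X$ by Lemma~\ref{l:rigid}. Hence all the views of sort $X$ have the same number $n_X\ge1$ of zones. Applying Lemma~\ref{l:rigid} again, we get that the constraints preserve the rank of zones.

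\begin{property}\label{prop:transfer}
Let $\beta\xrightarrow{\eta}\beta'$ be a constraint and $\varphi$ an embedding of $\eta(Z_\beta)$ in $Z_{\beta'}$. Let $\pi$ and $\pi'$ be views of $\beta$ and $\beta'$, of the same sort, with $\pi=\pi'\eta$. Then $\varphi$ maps the $i$-th $\pi$-zone of $Z_\beta$ into the $i$-th $\pi'$-zone of $Z_{\beta'}$.
\end{property}

Indeed, $\varphi$ embeds $\pi(Z_\beta)$ in $\pi'(Z_{\beta'})$, and both strings are equivalent under $\approx$ to the string of their common sort. When Property~\ref{prop:transfer} applies to two views at once, it carries the interleaving of their zones from $\beta$ to $\beta'$. It plays the role of the clauses that in~\cite{ELM22} relate the sources and the destinations of equally labeled edges.

\begin{lemma}\label{l:sol2model}
If the embedding system has a solution, the map system has a model.
\end{lemma}

\begin{proof}
We interpret each sort $X$ as $\{1,\ldots,n_X\}$. For an arrow $f$, we let $f(i)$ be the rank of the $\theta_1$-zone of $Z_f$ that contains the $i$-th $\theta_2$-zone. This map is monotone.

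Consider a triangle $\tau$ of the form $h=gf$, and a position $p$ in the $i$-th $\theta_3$-zone of $Z_\tau$. Let $p$ lie in the $j$-th $\theta_2$-zone and in the $l$-th $\theta_1$-zone. The three constraints (C2) turn the views $(\theta_2,\theta_1)$ of $f$, $g$ and $h$ into the views $(\theta_3,\theta_2)$, $(\theta_2,\theta_1)$ and $(\theta_3,\theta_1)$ of $\tau$. By Property~\ref{prop:transfer}, the image of $p$ in $Z_f$ lies in the $i$-th $\theta_2$-zone and in the $j$-th $\theta_1$-zone, so $f(i)=j$. In the same way $g(j)=l$ and $h(i)=l$. Hence $h=gf$.

Next, let $I_\mU$, $I_\mS$, $I_\mV$ be the first $\chi_\mU$-, $\chi_\mS$- and $\chi_\mV$-zones of $Z_\star$. They are disjoint intervals. The map $\eta$ of (C4) satisfies $\chi_\mS\eta=\chi_\mU$ and $\chi_\mV\eta=\chi_\mS$. By Property~\ref{prop:transfer}, the corresponding embedding maps $I_\mU$ into $I_\mS$ and $I_\mS$ into $I_\mV$. Since it is monotone, $I_\mS$ lies between $I_\mU$ and $I_\mV$. As $\theta(\mS)=0$, the intervals $I_\mU$ and $I_\mV$ lie in different $\theta$-zones.

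The constraints (C3) turn the views $(\theta_2,\theta_1)$ of $u$ and $v$ into $(\chi_\mU,\theta)$ and $(\chi_\mV,\theta)$. So, by Property~\ref{prop:transfer}, these two $\theta$-zones have ranks $u(1)$ and $v(1)$, and $u(1)\ne v(1)$. Finally we shrink $O$ to $\{1\}$, which is possible because no arrow enters $O$.
\end{proof}

We state the converse in a slightly stronger form, which is needed in Section~\ref{s:merge}.

\begin{lemma}\label{l:model2sol}
From any interpretation of the map system we can construct strings $Z_\beta$, containing all the symbols of their alphabets, that satisfy all the constraints, except possibly the one from $\tau$ to $h$ when the triangle $\tau$, of the form $h=gf$, does not hold. In particular, a model yields a solution.
\end{lemma}

\begin{proof}
Reversing all the chains if necessary, we assume $u<v$. We use~\eqref{eq:ZX}--\eqref{eq:Zt}, and we set $Z_\star=0\prod_{t\in T}B_t$, where
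\[
B_u=1\,\mU\,1\,0\,\mS\,0,\qquad B_v=1\,\mV\,1\,0,\qquad B_t=1\,0\quad\mbox{for } t\ne u,v .
\]
All the symbols occur because chains are non-empty.

(C1). By inspection, $\pi(Z_\beta)\approx Z_X$ for every view $\pi$ of sort $X$. The strings~\eqref{eq:ZX}--\eqref{eq:Zt} begin and end with 0, and adjacent symbols differ by one. Thus each $\theta_j$-zone begins with $j$, and it is preceded and followed by $j-1$. It follows that $\hat\theta_j(Z_X)$ is a subsequence of $Z_\beta$. For the block $\star$, the lifts give the strings $0\mU0$, $0\mS0$, $0\mV0$ and $0(10)^{|T|}$, which are subsequences of $Z_\star$.

(C2). Since $g$ is monotone, \eqref{eq:Zt} lists the elements of $Y$ in increasing order. Applying the three maps of (C2) to~\eqref{eq:Zt}, we get strings equivalent under $\approx$ to the string~\eqref{eq:Zf} for the maps $f$, $g$ and $gf$ respectively. The last one is $Z_h$ if the triangle holds.

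(C3) and (C4). The images of $Z_\star$ under the maps of (C3) are equivalent to $Z_u$ and $Z_v$. Its image under the map of (C4) is equivalent to $0\mS0\mV0$, which is a subsequence of $Z_\star$ because $u<v$.
\end{proof}

\subsection{Phase 3: Building the automaton}\label{ss:phase3}

Given an embedding system, let $\Sigma$ be the {\em disjoint} union of its alphabets. We define a DFA $\D$ with states $\Sigma\cup\{\dead,\hit\}$. The initial state is $\dead$, and all the states except $\hit$ are accepting. There are three kinds of input symbols:
\begin{enumerate}
\item for each constraint $\beta\xrightarrow{\eta}\beta'$, a symbol that sends each $c\in\Sigma_\beta$ to $\eta(c)\in\Sigma_{\beta'}$ and every other state to $\dead$;
\item for each $c\in\Sigma$, a symbol $\reset_c$ that sends every state to $c$;
\item for each $c\in\Sigma$, a symbol $\test_c$ that sends $c$ to $\hit$ and every other state to $\dead$.
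\end{enumerate}
All the states are reachable. The empty string distinguishes $\hit$ from the other states, and $\test_c$ distinguishes $c$ from the other states. So $\D$ is a minimum DFA. We write $\delta_\D$ for its transition function and $L(\D)$ for its language.

\begin{lemma}\label{l:dfa}
If the embedding system has a solution, then $L(\D)$ is ordered. If $L(\D)$ is accepted by a partial ordered DFA, then the embedding system has a solution.
\end{lemma}

\begin{proof}
Given a solution, let $N=\sum_\beta|Z_\beta|$. With the blocks in any order, consider the string of states
\[
Z\;=\;\dead\cdot\prod_\beta Z_\beta\cdot(\dead\;\hit)^N\cdot\dead .
\]
For an input symbol $a$, let $Z^a$ be obtained by applying $\delta_\D(\cdot,a)$ to each symbol of $Z$. We claim that $Z^a\emb Z$.

If $a$ comes from a constraint $\beta\xrightarrow{\eta}\beta'$, then $Z^a$ consists of $\eta(Z_\beta)$ between two runs of $\dead$. We embed $\eta(Z_\beta)$ in $Z_{\beta'}$, and we send the two runs to the two ends of $Z$. If $a=\reset_c$, we send every position to one occurrence of $c$. If $a=\test_c$, then $Z^a$ is a string over $\{\dead,\hit\}$ with at most $N$ occurrences of $\hit$, so it embeds in the suffix $(\dead\;\hit)^N\dead$.

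Now take the positions of $Z$ as states, and let each symbol $a$ act by an embedding of $Z^a$ in $Z$. The first position is initial, and the positions not holding $\hit$ are accepting. This DFA is ordered. When it is in state $p$, the automaton $\D$ is in state $Z[p]$ on the same input, so it accepts $L(\D)$.

Conversely, let $\Aut$ be a partial ordered DFA for $L(\D)$. We may assume that all its states are reachable. Every string followed by a $\reset$ symbol is in $L(\D)$, so no transition of $\Aut$ is undefined. Since $\D$ is minimum, all the strings that reach a state $q$ of $\Aut$ reach the same state $\lambda(q)$ of $\D$. The map $\lambda$ is onto and commutes with the transitions. Let $Z_\beta$ list the values $\lambda(q)$ that belong to $\Sigma_\beta$, in increasing order of $q$. Every symbol of $\Sigma_\beta$ occurs in $Z_\beta$. By~\eqref{eq:ord}, the transitions of $\Aut$ on the symbol for $\beta\xrightarrow{\eta}\beta'$ form an embedding of $\eta(Z_\beta)$ in $Z_{\beta'}$.
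\end{proof}

\subsection{Alphabet reduction and analysis}\label{ss:binary}

The alphabet of $\D$ grows with the Turing machine. The next lemma reduces it to $\{\mathtt a,\mathtt b\}$.

\begin{lemma}\label{l:binary}
From a DFA $\Aut$ we can compute a DFA $\bin(\Aut)$ over $\{\mathtt a,\mathtt b\}$ with the following properties.
\begin{itemize}
\item[$(i)$] The language of $\bin(\Aut)$ depends only on the alphabet and on $L=L(\Aut)$. Calling it $\bin(L)$, we have $\bin(L\cup L')=\bin(L)\cup\bin(L')$ for languages over the same alphabet.
\item[$(ii)$] If $\Aut$ is ordered, so is $\bin(\Aut)$.
\item[$(iii)$] If $\bin(L)$ is accepted by a partial ordered DFA, so is $L$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Aut=(Q,\{a_1,\ldots,a_n\},\delta,s,F)$. The states of $\bin(\Aut)$ are two sinks $\bot,\top$ and the pairs $(r,q)$ with $0\le r\le2n+1$ and $q\in Q$. The initial state is $(0,s)$, and the accepting states are the pairs $(0,q)$ with $q\in F$. The transitions are
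\[
(r,q)\xrightarrow{\mathtt a}\begin{cases}(r+1,q)&r\le2n,\\ \top&r=2n+1,\end{cases}
\qquad\quad
(r,q)\xrightarrow{\mathtt b}\begin{cases}\bot&r\le1,\\ (r-2,q)&r=2j,\ j\ge1,\\ (r-2,\delta(q,a_j))&r=2j+1,\ j\ge1.\end{cases}
\]
The input string alone determines the successive values of $r$ and the sequence $w$ of the symbols $a_j$ applied to the second component. The input is accepted iff it ends with $r=0$ and $w\in L$. This proves $(i)$.

For $(ii)$, order the pairs lexicographically, with $\bot$ first and $\top$ last.

For $(iii)$, note that the string $w_j=\mathtt a^{2j+1}\mathtt b\,\mathtt a\,\mathtt b^j$ leads from $(0,q)$ to $(0,\delta(q,a_j))$. Hence, given a partial ordered DFA for $\bin(L)$, we get one for $L$ by letting $a_j$ act as $w_j$. It is ordered because a composition of monotone partial maps is monotone.
\end{proof}

Starting from a Turing machine $\M$, let $\D_\M$ be the DFA produced by Lemma~\ref{l:grid} and Phases 1--3, and let $L_\M=\bin(L(\D_\M))$. If $\M$ halts, then $L_\M$ is ordered by Lemmas~\ref{l:grid}, \ref{l:model}, \ref{l:model2sol}, \ref{l:dfa} and~\ref{l:binary}. If $L_\M$ is accepted by a partial ordered DFA, then the map system has a model by Lemmas~\ref{l:binary}, \ref{l:dfa} and~\ref{l:sol2model}. In that case $\M$ halts, by Lemmas~\ref{l:nomodel} and~\ref{l:grid}.

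The positive instances of Problem~\ref{p:rec} are recursively enumerable, since we can list all ordered DFAs and test each of them for equivalence with the input. The same holds for partial ordered DFAs. We have thus proved the following result.

\begin{theorem}\label{t:main}
It is undecidable whether the language of a given DFA over a binary alphabet is ordered. The problem is complete for the recursively enumerable sets, and the same is true if partial ordered DFAs are allowed.\qed
\end{theorem}

A computable bound on the size of the smallest ordered DFA would make the above search finite. Therefore:

\begin{corollary}\label{c:size}
There is no computable function $B$ such that every ordered binary language whose minimum DFA has $n$ states is accepted by an ordered DFA with at most $B(n)$ states.\qed
\end{corollary}

\subsection{Comparison with the state of the art}\label{ss:comparison}

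Szyku{\l}a~\cite{Szy15} proved that it is NP-complete to decide whether a given DFA is ordered. There the set of states is fixed, so an order is a short certificate. Corollary~\ref{c:size} shows that the certificates for the language problem have no computable bound.

For Wheeler languages, Alanko {\em et al.}~\cite{ADPP21} gave a polynomial time test, and Becker {\em et al.}~\cite{BCK23} reduced its cost to $O(mn)$ for a DFA with $n$ states and $m$ transitions. For NFAs the problem is PSPACE-complete~\cite{DMP23}. The minimum Wheeler DFA can be exponentially larger than the minimum DFA, but it can be computed~\cite{ADPP21,BCPP26}. These algorithms rely on the fact that the states of a Wheeler DFA follow the colexicographic order of the strings reaching them. Under condition~\eqref{eq:ord} alone the interleavings are free, and Phase~2 uses this freedom to store arbitrary monotone maps.

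Our intermediate problems have known relatives. The satisfiability of map systems is an ordered analogue of the word problem for finite semigroups, which Gurevich proved undecidable~\cite{Gur66}. We needed a direct construction because our finite models must consist of monotone maps. Embedding systems resemble the subsequence constraints of the Post embedding problem~\cite{CS07} and of the existential theory of the subword order~\cite{HSZ17}. Unlike those, they have no concatenation, negation, constants or regular constraints. This is what allows Phase~3 to turn them into the transitions of a DFA.

Finally, Pin asked whether one can decide if a finite monoid divides a monoid of monotone maps on a chain (see~\cite{Hig95,RV98}). In terms of languages, this asks for a test for Boolean combinations of ordered languages. Theorem~\ref{t:main} does not answer this question. In fact, we show next that every $L_\M$ is such a combination.

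\section{Merging ordered automata via projections}\label{s:merge}

The merging problem for Wheeler automata~\cite{ELM22} has the following counterpart for ordered automata.

\begin{problem}\label{p:merge}
Given two ordered DFAs $\Aut_0$ and $\Aut_1$, determine whether $L(\Aut_0)\cup L(\Aut_1)$ is ordered.
\end{problem}

We prove that, whether $\M$ halts or not, $L(\D_\M)$ is the union of two ordered languages. The idea is to split the state of $\D_\M$ into two parts. One part consists of the views of sort $X_C$, and the other of all the remaining views.

\begin{definition}
Let $c,c'$ be symbols of the same block. We write $c\sim_1c'$ if all the views of sort $X_C$ agree on $c$ and $c'$. We write $c\sim_0c'$ if all the views of the other sorts agree on them. The class of $c$ under $\sim_j$ is denoted by $[c]_j$.
\end{definition}

The views of a block separate its symbols. Hence $c\sim_0c'$ and $c\sim_1c'$ together imply $c=c'$.

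\begin{lemma}\label{l:congr}
For $j=0,1$ and every constraint $\beta\xrightarrow{\eta}\beta'$, if $c\sim_jc'$ then $\eta(c)\sim_j\eta(c')$.
\end{lemma}

\begin{proof}
Let $\pi'$ be a view of $\beta'$. Going through (C1)--(C4), we see that $\pi'\eta$ is either constant or a view of $\beta$ of the same sort as $\pi'$, with three exceptions. These are $\theta\hat\chi_\mU$ and $\theta\hat\chi_\mV$ in (C1), and $\theta\eta=\chi_\mS$ in (C4). In all three, $\pi'$ has sort $T$ and $\pi'\eta$ is a view of sort $O$. Since neither $O$ nor $T$ is $X_C$, both relations are preserved.
\end{proof}

By Lemma~\ref{l:congr}, replacing each symbol $c$ with $[c]_j$ gives a new embedding system. We call it the $j$-th {\em projection}.

\begin{lemma}\label{l:proj}
Both projections have a solution.
\end{lemma}

\begin{proof}
Remove from the grid program the rules with conclusion $C$. Now $C$ is not true at $(0,0)$, so Lemma~\ref{l:model} gives a model of the smaller map system. We extend it to an interpretation of the full system by choosing constant maps for the missing arrows. The only triangles that may fail are those coming from~\eqref{eq:and} with $R=C$. They all have the form $h=gf$ with $h:G\to X_C$.

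Take the strings of Lemma~\ref{l:model2sol} and replace each symbol $c$ with $[c]_j$. Every constraint that was satisfied is still satisfied. It remains to check the constraint from a failing triangle $\tau$ to its arrow $h$. In the block $h$, the classes of $\sim_0$ are the two values of $\theta_2$, and those of $\sim_1$ are the two values of $\theta_1$. So the constraint becomes
\[
\theta_3(Z_\tau)\emb\theta_2(Z_h)\quad\mbox{for } j=0,\qquad\qquad\theta_1(Z_\tau)\emb\theta_1(Z_h)\quad\mbox{for } j=1.
\]
In the first case both sides are equivalent under $\approx$ to $Z_G$, and in the second case to $Z_{X_C}$.
\end{proof}

Let $\D_j$ be the DFA that Phase~3 builds for the $j$-th projection. We regard it as an automaton over the alphabet of $\D_\M$, letting $\reset_c$ and $\test_c$ act as $\reset_{[c]_j}$ and $\test_{[c]_j}$. Duplicating input symbols does not affect~\eqref{eq:ord}. So $L(\D_j)$ is ordered by Lemmas~\ref{l:proj} and~\ref{l:dfa}.

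\begin{lemma}\label{l:union}
$L(\D_\M)=L(\D_0)\cup L(\D_1)$.
\end{lemma}

\begin{proof}
By induction on the input, one of two cases always holds. Either $\D_\M$ is in a state $c'\in\Sigma$ and each $\D_j$ is in $[c']_j$, or all three automata are in $\{\dead,\hit\}$. It follows that both $\D_0$ and $\D_1$ reject a string iff it ends with a symbol $\test_c$, read when $\D_\M$ is in a state $c'$ with $c'\sim_0c$ and $c'\sim_1c$. This means $c'=c$, which is exactly the case in which $\D_\M$ rejects.
\end{proof}

Ordered DFAs for $L(\D_0)$ and $L(\D_1)$ can be computed from $\M$: they exist, so an exhaustive search finds them. Applying Lemma~\ref{l:binary} to each, we obtain two ordered binary DFAs whose languages have union $L_\M$. Together with the analysis of Section~\ref{ss:binary}, this gives our second result.

\begin{theorem}\label{t:merge}
From a Turing machine $\M$ we can compute two ordered DFAs $\Aut_0$ and $\Aut_1$ over a binary alphabet such that $L(\Aut_0)\cup L(\Aut_1)$ is ordered if $\M$ halts, and is not accepted by any partial ordered DFA otherwise. Hence Problem~\ref{p:merge} is undecidable.\qed
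\end{theorem}

\end{document}
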